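# A sharp well-posedness criterion and growth bounds for regularized 2D Euler equations in critical spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the planar vorticity equation with velocity $u=\nabla^\perp(-\Delta)^{-1}m(|\nabla|)\omega$. In each reflexive critical Besov or Triebel–Lizorkin space we find the exact condition on $m$ for global well-posedness. When it fails, generic data have no local solution in the space. For $m=\ln^{-\gamma}(e+\cdot)$ and data in $H^1$, we remove the hypothesis $\omega_0\in\dot H^{-1}$. For $\frac12<\gamma<\frac32$ we replace the known double exponential bound by $\exp(Ct^{2/(2\gamma-1)})$. For $\gamma>\frac32$ we show that the maximal growth is exactly exponential.

## 1. Introduction

On $\mathbb R^2$, with $\nabla^\perp=(\partial_2,-\partial_1)$, consider
$$\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp(-\Delta)^{-1}m(|\nabla|)\omega,\qquad \omega(0)=\omega_0. \tag{1}$$
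Throughout, $m\in C^\infty(0,\infty)$ is positive and bounded, and $|\lambda^km^{(k)}(\lambda)|\le C_km(\lambda)$ for all $k$. No monotonicity is assumed. The *logarithmic model* is $m(\lambda)=\ln^{-\gamma}(e+\lambda)$.

### Previous results

Chae and Wu [CW] proved local well-posedness in $H^1\cap\dot H^{-1}$ when $\int_1^\infty m^2\,d\lambda/\lambda<\infty$. For the logarithmic model this means $\gamma>\frac12$. Dong and Li [DL] proved global existence for $\gamma\ge\frac32$. Radke [R] recently reached all $\gamma>\frac12$, with the bounds
$$\|\nabla u(t)\|_\infty\le Ce^{Ct},\qquad \|\omega(t)\|_{H^1}\le C\exp(Ce^{Ct}).$$
Both [DL] and [R] stress that their arguments need a negative-order assumption on $\omega_0$.

Strong ill-posedness in critical spaces is due to Bourgain and Li [BL] for $m=1$; see also [EJ]. Kwon [K] proved it in $H^1$ for $0<\gamma\le\frac12$, using pointwise lower bounds for the kernels of two explicit logarithmic multipliers.

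### Results

Let $1<p,q<\infty$, and let either
$$X=B^{2/p}_{p,q}(\mathbb R^2),\ \ r=q,\qquad\text{or}\qquad X=F^{2/p}_{p,q}(\mathbb R^2),\ \ r=p.$$
This includes $H^1$ and the Bessel potential spaces $W^{2/p,p}=F^{2/p}_{p,2}$. Put $r'=r/(r-1)$, $\bar p=\max(p,2)$ and $m_j=m(2^j)$.

A *solution* on $[0,T]$ is a distributional solution in $L^\infty(0,T;L^{\bar p})$, taken weakly continuous in time. For such $\omega$, (1) determines $u(t)$ up to a constant, which we fix in Section 2. Any other choice only translates the solution in space.

**Theorem 1 (dichotomy).** Consider the condition
$$\int_1^\infty m(\lambda)^{r'}\frac{d\lambda}{\lambda}<\infty,\qquad\text{equivalently}\qquad (m_j)_{j\ge0}\in\ell^{r'}. \tag{2}$$

**(a)** If (2) holds, every $\omega_0\in X$ has a unique global solution. It belongs to $C([0,\infty);X)$, and $\omega_0\mapsto\omega$ is continuous from $X$ to $C([0,T];X)$ for every $T$.

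**(b)** If (2) fails, there is a dense $G_\delta$ set of $\omega_0\in X$ for which no solution belongs to $L^\infty(0,T;X)$, for any $T>0$. When $X=H^1$, the same holds for a dense $G_\delta$ subset of $H^1\cap\dot H^{-1}$.

Under (2), define
$$G(V)=\inf_{N\ge1}\Big\{\sum_{j=0}^{N-1}m_j(1+j)^{1/r'}+(1+V)\Big(\sum_{j\ge N}m_j^{r'}\Big)^{1/r'}\Big\},\qquad V\ge0.$$
This function is Lipschitz and nondecreasing, with $G\ge m_0$ and $G(V)=o(V)$ as $V\to\infty$. Let $W$ solve $W'=G(W)$, $W(0)=0$. Then $\ln W(t)=o(t)$.

**Theorem 2 (growth).** Assume (2) and let $R=\|\omega_0\|_X$. With $C=C(m,X)$,
$$\|\nabla u(t)\|_\infty\le CR\,W'(CRt),\qquad \|\omega(t)\|_X\le CR\exp\big(CW(CRt)\big).$$
In particular, double exponential growth never occurs.

For the logarithmic model, (2) says that $\beta:=\gamma-1/r'>0$. The bounds then read as follows, with $\tau=Rt$.

| Range | $\Vert\nabla u(t)\Vert_\infty/R$ | $\Vert\omega(t)\Vert_X/R$ |
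|---|---|---|
| $0<\beta<1$ | $C(1+\tau)^{1/\beta-1}$ | $C\exp(C\tau^{1/\beta})$ |
| $\beta=1$ | $C\ln(e+\tau)$ | $C\exp(C\tau\ln(e+\tau))$ |
| $\beta>1$ | $C$ | $C\exp(C\tau)$ |

**Theorem 3 (lower bound).** For the logarithmic model with $\gamma>1$, there are $c>0$ and a compactly supported $\omega_0\in H^1\cap\dot H^{-1}$ such that $\|\omega(t)\|_{H^1}\ge ce^{ct}$ for all $t\ge0$.

### What is new

- For $X=H^1$ we have $\beta=\gamma-\frac12$. Theorem 2 therefore lowers both bounds of [R] by one exponential: $\nabla u$ grows at most polynomially.
- No negative-order assumption is needed. For $H^1$ data, uniqueness holds in all of $L^\infty_tL^2_x$.
- The Chae–Wu condition is necessary as well as sufficient. For example, if $m\asymp(\ln\lambda)^{-1/2}(\ln\ln\lambda)^{-\kappa}$ at infinity, then (1) is well posed in $H^1$ exactly when $\kappa>\frac12$.
- The threshold is found in every space $X$. The logarithmic model is well posed in $W^{2/p,p}$ exactly when $\gamma>1-1/p$.
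- For $\gamma>\frac32$, the exponential upper bound in $H^1$ is implicit in the computation of [DL]. Theorem 3 shows that it is optimal.

We do not know whether the rates for $\frac12<\gamma\le\frac32$ are attained.

## 2. Preliminaries

Let $\chi$ be smooth, radial and radially nonincreasing, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\varphi=\chi-\chi(2\,\cdot)\ge0$. Let $P_{\le j}$ and $P_j$ have symbols $\chi(2^{-j}\xi)$ and $\varphi(2^{-j}\xi)$. Set $\Delta_0=P_{\le0}$ and $\Delta_j=P_j$ for $j\ge1$. The norm of $X$ is the $\ell^qL^p$ (Besov) or $L^p\ell^q$ (Triebel–Lizorkin) norm of $(2^{2j/p}\Delta_jf)_{j\ge0}$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

We use three standard results.

1. The Bernstein and Jawerth–Franke embeddings [J, F] give
$$B^2_{1,r}\hookrightarrow X\hookrightarrow B^0_{\infty,r}\cap B^{2/p}_{p,\infty}\cap L^p\cap L^{\bar p}. \tag{3}$$
2. The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $\ell^qL^p$ and on $L^p\ell^q$ (Fefferman–Stein).
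3. (DiPerna–Lions [DPL].) Let $v\in L^1_tW^{1,\bar p}_{\rm loc}$ be divergence free, with $v/\langle x\rangle\in L^1_tL^1_x+L^1_tL^\infty_x$. For each datum in $L^{\bar p}$, the transport equation with velocity $v$ has exactly one solution in $L^\infty_tL^{\bar p}$. This solution is equimeasurable with the datum.

### The velocity

Let $K_j$ be the kernel of $P_j\nabla^\perp(-\Delta)^{-1}m(|\nabla|)$. Our hypotheses give $m\asymp m_j$ on $[2^{j-2},2^{j+2}]$, and
$$K_j(x)=m_j2^jk_j(2^jx),$$
where the $k_j$ are odd, divergence free, and bounded in the Schwartz class $\mathcal S$. In (1) we take $u=U[\omega]$, where
$$U[f](x)=\sum_{j\ge1}K_j*f(x)+\sum_{j\le0}\big(K_j*f(x)-K_j*f(0)\big).$$
For $f\in L^{\bar p}$, the first sum lies in $L^{\bar p}$, the second is Lipschitz, and $\nabla U[f]\in L^{\bar p}$ by Mikhlin's theorem. Thus $U:L^{\bar p}\to W^{1,\bar p}_{\rm loc}$ is bounded, and fact 3 applies to the velocity of every solution.

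This choice is the normalization $P_{\le0}u(t,0)=0$. Suppose instead that $\omega$ is transported by $u=U[\omega]+b(t)$, with $b\in L^1_{\rm loc}$. Solve $\dot z=P_{\le0}u(t,z)$, $z(0)=0$. Then $\omega(t,\cdot+z(t))$ is a normalized solution. Our results therefore apply to the solutions in [CW, DL, R]. Conversely, translating a normalized solution adds any desired $b(t)$ to its velocity.

### A conserved norm

For $j\in\mathbb Z$ let
$$\mu_j(f)=\sup_{|E|=4^{-j}}4^j\int_E|f|,\qquad \theta_j(x)=4^j\langle2^jx\rangle^{-3}.$$
We have $\int_E|f|\le|E|\mu_j(f)$ whenever $|E|\ge4^{-j}$. Summing over dyadic annuli gives $\|\theta_j*|f|\|_\infty\le C\mu_j(f)$. Hence
$$\|\nabla^kK_j*f\|_\infty\le C_km_j2^{(k-1)j}\mu_j(f),\qquad \|\Delta_jf\|_\infty\le C\mu_j(f). \tag{4}$$
Hölder's inequality gives $\sum_{j\le0}\mu_j(f)\le C\|f\|_{\bar p}$. For $j\ge0$, (3) gives
$$\mu_j(f)\le\|P_{\le j}f\|_\infty+4^{j/p}\|f-P_{\le j}f\|_p\le C(1+j)^{1/r'}\|f\|_X. \tag{5}$$

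Let $Y$ be the space with norm
$$[f]=\|f\|_{\bar p}+\sup_{N\ge1}\frac1N\sum_{j=1}^Nm_j\mu_j(f).$$
This norm is rearrangement invariant. Always $C_c^\infty\subset Y$. Under (2) we have $X\hookrightarrow Y$, by (5) and Hölder's inequality.

## 3. Existence and uniqueness in $Y$

We adapt the Lagrangian proof of Yudovich's theorem in [MP]. A weighted distance between flows takes the place of the $\dot H^{-1}$ estimate.

Put $\Theta(d)=d\ln(e+1/d)$. This function is increasing, satisfies $\int_0^1dd'/\Theta(d')=\infty$, and obeys $\Theta(\lambda d)\le\lambda\Theta(d)$ for $\lambda\ge1$.

**Lemma 4.** Let $f\in Y$.

(i) We have $|U[f](x)|\le C[f]\langle x\rangle$ and $|U[f](x)-U[f](y)|\le C[f]\Theta(|x-y|)$.

(ii) Let $\Phi,\Psi$ be measure-preserving homeomorphisms with $\langle y\rangle\le\Lambda\min(\langle\Phi y\rangle,\langle\Psi y\rangle)$. Put $d=d(\Phi,\Psi)=\sup_y|\Phi y-\Psi y|/\langle y\rangle$. Then
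$$|U[f\circ\Phi^{-1}](x)-U[f\circ\Psi^{-1}](x)|\le C_\Lambda[f]\langle x\rangle\Theta(d).$$

*Proof.* Splitting at the first $N\ge1$ with $2^{-N}\le d$, and using $m_j\mu_j(f)\le j[f]$ for the tail, we get
$$\sum_{j\ge1}m_j\mu_j(f)\min(d,2^{-j})\le C[f]\Theta(d). \tag{6}$$
Together with (4), this proves (i).

For (ii), let $g_j=K_j*(f\circ\Phi^{-1}-f\circ\Psi^{-1})$, so that
$$g_j(x)=\int\big(K_j(x-\Phi y)-K_j(x-\Psi y)\big)f(y)\,dy.$$
For $\psi$ in a bounded subset of $\mathcal S$,
$$|\psi(x')-\psi(x'')|\le C_n\min(1,|x'-x''|)\big(\langle x'\rangle^{-n}+\langle x''\rangle^{-n}\big). \tag{7}$$
Also $|\Phi y-\Psi y|\le\Lambda d(\langle x\rangle+2^{-j})\langle2^j(x-\Phi y)\rangle$, and the same holds with $\Psi y$ in the last factor. Using (7) with $n=4$, we obtain for $k=0,1$
$$|\nabla^kg_j(x)|\le C_\Lambda m_j\mu_j(f)\,2^{kj}\min\{2^{-j},\,d(\langle x\rangle+2^{-j})\}.$$
The terms with $j\ge1$ are summed by (6). For $j\le0$ we get $|g_j(x)-g_j(0)|\le C_\Lambda\mu_j(f)\,d\langle x\rangle$, using $k=0$ if $|x|\ge2^{-j}$ and $k=1$ otherwise. These terms are summable as well. ∎

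**Proposition 5.** Every $\omega_0\in Y$ has a global solution, unique on each $[0,T]$. It equals $\omega_0\circ\Phi_t^{-1}$, where $\Phi$ is the flow of $u$. The solution map is continuous from $Y\cap L^p$ to $C([0,T];L^p)$.

*Proof.* Set $u^0=0$, let $\Phi^n$ be the flow of $u^n$, and define
$$u^{n+1}(t)=U[\omega_0\circ(\Phi_t^n)^{-1}]. \tag{8}$$
By Lemma 4, these fields are continuous and divergence free, and they satisfy (i) with constant $C[\omega_0]$. Their flows are therefore measure-preserving homeomorphisms, with $\langle\Phi^n_ty\rangle\asymp\langle y\rangle$ uniformly in $n$ and $t\le T$.

The functions $d_{n,k}(t)=d(\Phi^n_t,\Phi^k_t)$ are uniformly bounded, and
$$d_{n,k}(t)\le C\int_0^t\big(\Theta(d_{n,k})+\Theta(d_{n-1,k-1})\big)\,d\tau.$$
So $\bar d=\limsup_{n,k\to\infty}d_{n,k}$ satisfies $\bar d\le2C\int_0^t\Theta(\bar d)$. By Osgood's lemma $\bar d=0$, and the displayed inequality makes the convergence uniform on $[0,T]$.

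By Lemma 4(ii), $u^n$ converges locally uniformly to a divergence-free field $u$ satisfying (i). Its flow is $\Phi=\lim\Phi^n$. Applying (ii) again gives $u=U[\omega_0\circ\Phi_t^{-1}]$. This proves existence.

By fact 3, any solution is equimeasurable with $\omega_0$, so its velocity satisfies (i). By the uniqueness in fact 3, it is transported by the flow of that velocity. For two solutions, Lemma 4 now gives
$$d(\Phi_t,\tilde\Phi_t)\le C[\omega_0-\tilde\omega_0]+C\int_0^t\Theta\big(d(\Phi_\tau,\tilde\Phi_\tau)\big)\,d\tau,\qquad t\le T.$$
Osgood's lemma yields uniqueness and continuous dependence of the flow. Continuity with values in $L^p$, both in time and in the datum, follows by approximating $\omega_0$ in $L^p$ by functions in $C_c$. ∎

At the endpoint $\gamma=1/r'$ of the logarithmic model, (5) still gives $X\subset Y$. Every datum in $X$ then has a unique global solution, although by Theorem 1(b) it generically fails to stay bounded in $X$ on any interval $[0,T]$.

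## 4. Proof of Theorems 1(a) and 2

The argument of [R] uses Vishik's composition estimate [V] at all high frequencies. We use it only above a threshold that depends on the deformation. Below that threshold we use the conserved quantities $\mu_j$, much as [DL] uses the conserved Lebesgue norms.

**Lemma 6.** Assume (2). Let $\Phi$ preserve measure, and let $\Phi$ and $\Phi^{-1}$ have Lipschitz constants at most $e^V$. For $f\in X$ and $g=f\circ\Phi^{-1}$,
$$\|\nabla U[g]\|_\infty+\sup_{j\ge0}\Big(m_j\max_{0\le k\le j}\|\Delta_kg\|_\infty\Big)\le C_0\|f\|_X\,G(V).$$

*Proof.* Since $\mu_j(g)=\mu_j(f)$, (4) and (5) give
$$\|\Delta_jg\|_\infty\le C(1+j)^{1/r'}\|f\|_X. \tag{9}$$
Vishik's estimate is
$$\|\Delta_j((\Delta_kf)\circ\Phi^{-1})\|_\infty\le C\min(1,e^V2^{-|j-k|})\|\Delta_kf\|_\infty.$$
For $j>k$ it follows from Bernstein's inequality and the chain rule. For $k>j$, write $\Delta_kf=\operatorname{div}h$ with $\|h\|_\infty\le C2^{-k}\|\Delta_kf\|_\infty$, change variables by $\Phi$, and integrate by parts.

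Since $\sum_{n\in\mathbb Z}\min(1,e^V2^{-|n|})\le C(1+V)$, Young's inequality and (3) give
$$\|g\|_{B^0_{\infty,r}}\le C(1+V)\|f\|_X. \tag{10}$$
Now
$$\|\nabla U[g]\|_\infty\le C\|f\|_{\bar p}+C\sum_{j\ge1}m_j\|\Delta_jg\|_\infty.$$
Use (9) for $j<N$, and (10) with Hölder's inequality for $j\ge N$. The same splitting bounds the supremum in the statement. Finally take the infimum over $N$. ∎

**The Lipschitz bound.** Let $V(t)=W(C_0Rt)$, so that $V'=C_0RG(V)$. If $\|\nabla u^n(t)\|_\infty\le V'(t)$ for all $t$ in the iteration (8), then Lemma 6 gives the same bound for $u^{n+1}$. Passing to the limit,
$$\|\nabla u(t)\|_\infty\le V'(t). \tag{11}$$

**A commutator bound.** Let $\psi_j$ be the kernel of $\Delta_j$. Then $(\partial_t+u\cdot\nabla)\Delta_j\omega=\mathcal C_j\omega$, where
$$\mathcal C_jf(x)=\int\nabla\psi_j(x-y)\cdot(u(x)-u(y))f(y)\,dy.$$
We claim that
$$|\mathcal C_j\omega|\le CV'(t)\sum_{k\ge\max(0,j-4)}2^{j-k}\mathcal M\mathcal M(\Delta_k\omega). \tag{12}$$

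The kernel of $\mathcal C_j$ is bounded by $CV'\theta_j(x-y)$, and its $y$-gradient by $CV'2^j\theta_j(x-y)$. The first bound handles $\Delta_0\omega$ when $j\le4$. For $k\ge1$, write $\Delta_k\omega=\operatorname{div}h_k$ with $|h_k|\le C2^{-k}\mathcal M\Delta_k\omega$, and integrate by parts. This handles all remaining $k\ge j-4$.

For $j\ge5$ it remains to treat $f=P_{\le j-5}\omega$. By the Fourier supports,
$$\mathcal C_jf=-\sum_{|l-j|\le2}\Delta_j(P_lu\cdot\nabla f).$$
Here $|P_lu|\le Cm_j2^{-j}\mathcal M\Delta_l\omega$. Lemma 6 and Bernstein's inequality give $m_j2^{-j}\|\nabla f\|_\infty\le CV'$. This proves (12).

**Propagation of regularity.** Call a positive sequence $w$ admissible if $2^{-1/2}\le w_{j+1}/w_j\le8$. Let $\|\cdot\|_w$ be the norm of $X$ with $w_j$ in place of $2^{2j/p}$.

As in [C], integrate the equation for $\Delta_j\omega$ along the measure-preserving flow. Then (12), Young's inequality and fact 2 give
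$$\|\omega(t)\|_w\le\|\omega_0\|_w+C\int_0^tV'(\tau)\|\omega(\tau)\|_w\,d\tau,$$
with $C$ independent of $w$. Apply this to the admissible weights $\min(w_j,n2^{-j/2})$, for which the norm of $\omega(t)$ is at most $Cn\|\omega_0\|_p$. Grönwall's lemma and the limit $n\to\infty$ yield
$$\|\omega(t)\|_w\le e^{CV(t)}\|\omega_0\|_w. \tag{13}$$
With $w_j=2^{2j/p}$, (11) and (13) are the general bounds of Theorem 2.

For the logarithmic model, the two sums defining $G$ are comparable to $\sum_{j<N}(1+j)^{-\beta}$ and $(1+V)N^{-\beta}$. Taking $N=\lceil1+V\rceil$ bounds $G(V)$ by $C(1+V)^{1-\beta}$, $C\ln(e+V)$ or $C$ in the three cases. Integrating $W'=G(W)$ gives the table.

**Continuity.** Let $\omega_0^n\to\omega_0$ in $X$. The high-frequency tails of these data are uniformly small. Hence there is a sequence $\sigma_j\uparrow\infty$ with $\sigma_{j+1}\le2\sigma_j$ such that the data are bounded in $\|\cdot\|_w$ for $w_j=2^{2j/p}\sigma_j$. This weight is admissible.

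By (13), the tails of the solutions are small in $X$, uniformly in $n$ and $t\le T$. By Proposition 5, each block $\Delta_j\omega^n$ converges to $\Delta_j\omega$ in $C([0,T];L^p)$. So the solutions lie in $C([0,T];X)$ and converge there. ∎

## 5. Proof of Theorem 1(b)

We use odd-odd bubbles at many scales, as in [BL, EJ, K]. We approximate the flow at each scale by a matrix in $SL_2$, an idea found in Katz and Tapay [KT]. The required sign is obtained on the Fourier side, so no positivity of the Biot–Savart kernel is needed.

**Proposition 7.** Suppose (2) fails. For every $a\in C_c^\infty$ and $\varepsilon>0$ there are $\omega_0\in C_c^\infty$ and $T\in(0,\varepsilon)$ with
$$\|\omega_0-a\|_X+\|\omega_0-a\|_{\dot H^{-1}}<\varepsilon,\qquad \|\omega(T)\|_X>1/\varepsilon.$$

*Proof.* **Step 1: the data.** Let $g\ne0$ be real, radial and smooth, with support in $|x|<\frac12$. Put $\phi=\partial_1\partial_2(g*g)$. Then $\phi$ is odd in each variable and $\hat\phi=-\xi_1\xi_2\hat g^2$. By analyticity, $\hat g^2>0$ almost everywhere.

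Let $S=\|(m_n)_{n=1}^N\|_{\ell^{r'}}^{1/2}$, which tends to infinity with $N$. By duality, choose $c_1,\dots,c_N\ge0$ with
$$\|c\|_{\ell^r}=1/S,\qquad \sum_{n=1}^N m_nc_n=S.$$
Set $h(x)=\sum_{n=1}^Nc_n\phi(2^nx)$. We have $4^j\|\Delta_j(\phi(2^n\cdot))\|_1\le C4^{-|j-n|}$ and $|\phi(x)|\le C|x|1_{|x|\le1}$. With (3) and scaling, these give
$$\|h\|_X+\|h\|_\infty+\|h\|_{\dot H^{-1}}\le C/S.$$

Fix $x_0$ with $a(x_0)=0$, and define
$$\omega_0(x_0+x)=a(x_0+x)+h(x)+\delta\phi(2^Nx).$$
For a fixed small $\delta\in(0,1)$ and all large $N$, this is within $\varepsilon$ of $a$ in the required norms. It is bounded in $L^1\cap L^\infty$ uniformly in $N$.

Fix an integer $L\ge1$. In Steps 2 and 3, constants may depend on $L$ and $a$, but not on $N$.

**Step 2: a model system.** For $A\in SL_2(\mathbb R)$ and $1\le j\le N$, define the matrix
$$F_j(A)=\nabla K_j*(h\circ A^{-1})(0)=m_j\int\nabla k_j(Ay)\,h(2^{-j}y)\,dy.$$
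Put $b_j=\int\langle y\rangle^{-4}|h(2^{-j}y)|\,dy$. Then $b_j\le C\sum_nc_n2^{-|j-n|}$. Hölder's and Young's inequalities and (7) give, for $A,A'\in SL_2$ of norm at most $2^L+1$,
$$\sum_{j=1}^Nm_jb_j\le CS,\qquad |F_j(A)|\le Cm_jb_j,\qquad |F_j(A)-F_j(A')|\le Cm_jb_j|A-A'|. \tag{14}$$

Let $Q(\alpha)=\operatorname{diag}(e^\alpha,e^{-\alpha})$. By parity, $F_j(Q(\alpha))=f_j(\alpha)\operatorname{diag}(1,-1)$, where
$$f_j(\alpha)=\sum_{n=1}^N\frac{c_n16^{-n}}{(2\pi)^2}\int\varphi(2^{-j}\xi)\,m(|\xi|)\frac{\xi_1^2\xi_2^2}{|\xi|^2}\,\hat g(2^{-n}Q(\alpha)\xi)^2\,d\xi.$$
Each $f_j$ is smooth and bounded, and every term of the sum is nonnegative. The term $n=j$ gives $f_j(\alpha)\ge m_jc_j/C$ for $0\le\alpha\le L\ln2$.

Solve
$$\dot\alpha_j=\sum_{i=1}^jf_i(\alpha_i),\qquad\alpha_j(0)=0.$$
Then $0\le\alpha_1\le\dots\le\alpha_N$, and $\dot\alpha_N\ge S/C$ while $\alpha_N\le L\ln2$. So $\alpha_N$ reaches $L\ln2$ at a time $T\le C/S$. The matrices $Q_j=Q(\alpha_j)$ satisfy $\dot Q_j=\big(\sum_{i=1}^jF_i(Q_i)\big)Q_j$.

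**Step 3: comparison with the true flow.** Let $z(t)=\Phi_t(x_0)$, and define
$$M_j(t)=\sum_{i\le j}(\nabla K_i*\omega(t))(z(t)),\qquad \Psi_j(t,y)=2^j\big(\Phi_t(x_0+2^{-j}y)-z(t)\big).$$
Let $\dot A_j=M_jA_j$ with $A_j(0)=\mathrm{Id}$. Since $M_j$ is trace free, $A_j\in SL_2$. Put $E(t)=\max_{1\le j\le N}|A_j-Q_j|$. We work on the largest interval $[0,T']\subset[0,T]$ on which $E\le1$.

The map $\Psi_j$ is the flow of $v_j(y)=2^j(u(z+2^{-j}y)-u(z))$. Since $\|\nabla^kK_i*\omega\|_\infty\le C2^{(k-1)i}$,
$$|v_j(y)-M_jy|\le C\sum_{i>j}2^{j-i}+C|y|\sum_{i\le j}\min(1,2^{i-j}|y|)\le C\langle y\rangle\ln(e\langle y\rangle).$$
Thus $\eta=A_j^{-1}\Psi_j(\cdot,y)$ satisfies $|\dot\eta|\le C\langle\eta\rangle\ln(e\langle\eta\rangle)$ and $\eta(0)=y$. Since $T\to0$, for large $N$ this implies $\langle\eta\rangle\ge\langle y\rangle^{1/2}/C$.

For $\psi$ in a bounded subset of $\mathcal S$, the $\tau$-derivative of $\psi(A_j(t)\eta(\tau))$ is therefore at most $C\langle\eta(\tau)\rangle^{-8}\le C\langle y\rangle^{-4}$ in size. Integrating over $0\le\tau\le t$,
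$$|\psi(\Psi_j(t,y))-\psi(A_j(t)y)|\le Ct\langle y\rangle^{-4}. \tag{15}$$

A change of variables gives
$$M_j-M_{j-1}=m_j\int\nabla k_j(\Psi_j(t,y))\,\omega_0(x_0+2^{-j}y)\,dy.$$
By (15), the three parts of $\omega_0$ contribute as follows:

- $h$ contributes $F_j(A_j)+O(tm_jb_j)$;
- $a$ contributes $O(2^{-j})$, because $a(x_0)=0$;
- the last bubble contributes $O(4^{j-N})$.

Also $|M_0|\le C$ and $St\le C$. Summing and using (14),
$$M_j=\sum_{i=1}^jF_i(Q_i)+O(1+SE),\qquad \Big|\sum_{i=1}^jF_i(Q_i)\Big|\le CS.$$
Hence $E(t)\le C\int_0^t(1+SE)$, and so $E\le CTe^{CST}\le C/S$. For large $N$ it follows that $T'=T$. Moreover
$$A_N(T)\to Q_*:=\operatorname{diag}(2^L,2^{-L})\qquad(N\to\infty).$$

**Step 4: norm inflation.** Let $\Omega_N(y)=\omega(T,z(T)+2^{-N}y)$. The functions $\omega_0(x_0+2^{-N}y)$ converge boundedly and pointwise to $\delta\phi(y)$. By (15), for $\psi\in\mathcal S$,
$$\int\psi\,\Omega_N=\int\psi(\Psi_N(T,y))\,\omega_0(x_0+2^{-N}y)\,dy\longrightarrow\delta\int\psi(Q_*y)\phi(y)\,dy.$$
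In particular $P_L\Omega_N\to\delta P_L(\phi\circ Q_*^{-1})$ pointwise. By critical scaling,
$$\|\omega(T)\|_X\ge2^{2(N+L)/p}\|P_{N+L}\omega(T)\|_p=2^{2L/p}\|P_L\Omega_N\|_p.$$
Fatou's lemma and a linear change of variables give
$$\liminf_{N\to\infty}\|\omega(T)\|_X\ge\delta\,2^{2L/p}\big\|\mathcal F^{-1}\big(\varphi(4^{-L}\xi_1,\xi_2)\hat\phi\big)\big\|_p.$$
As $L\to\infty$, the last norm has lower limit at least $\|\mathcal F^{-1}(\varphi(0,\xi_2)\hat\phi)\|_p>0$, again by Fatou's lemma. Choose $L$ large, and then $N$ large. ∎

*Proof of Theorem 1(b).* Let $Z_n$ be the set of $\omega_0\in X$ that have a solution on $[0,1/n]$ with $\|\omega(t)\|_X\le n$ for almost every $t$. The norm of $X$ is lower semicontinuous under weak $L^{\bar p}$ convergence, so this bound then holds for every $t$.

The set $Z_n$ is closed. Indeed, take a convergent sequence in $Z_n$, with solutions $\omega^k$. The equation gives equicontinuity in time against test functions. So a subsequence converges weakly in $L^{\bar p}$ at every time. By Rellich's theorem, $U[\omega^k(t)]$ converges strongly in $L^{\bar p}_{\rm loc}$. Since $\bar p\ge2$, the limit is a solution, and it obeys the same bound.

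Data in $C_c^\infty$ are dense in $X$ and have unique solutions by Proposition 5. Proposition 7 therefore shows that $Z_n$ has empty interior. By Baire's theorem, $X\setminus\bigcup_nZ_n$ is a dense $G_\delta$ set. The same proof works in $H^1\cap\dot H^{-1}$, where mean-zero test functions are dense. ∎

## 6. Proof of Theorem 3

We construct a vortex dipole with a hyperbolic trajectory that persists for all time, and place small bubbles next to that trajectory. Stagnation points of dipoles were used for the Euler equation in [CJ, CZ]. Data of limited regularity at a hyperbolic point were used in [Z]. The concentration argument in Step 1 is in the spirit of Turkington [T].

Let $\Gamma_j$ be the kernel of $P_j(-\Delta)^{-1}m(|\nabla|)$, and put $\Gamma=\sum_{j\in\mathbb Z}(\Gamma_j-\Gamma_j(0))$. Since $\gamma>1$, we have $\sum_{j\ge0}m_j<\infty$. So $\Gamma$ is radial and continuous, and $|\nabla\Gamma|\le C/|x|$.

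The function $m$ is smooth at $0$ with $m(0)=1$. For $j\le0$, $\nabla^k\Gamma_j$ therefore differs from its counterpart for $m=1$ by $O(2^{(k+1)j}\langle2^jx\rangle^{-5})$. For $|x|\ge1$ the terms with $j\ge1$ decay rapidly. Summing gives
$$\nabla^k(2\pi\Gamma+\ln|x|)=O(|x|^{-k-1})\quad(|x|\ge1,\ k=1,2),\qquad 2\pi\Gamma=-\ln\langle x\rangle+O(1). \tag{16}$$

For compactly supported data we may use the velocity $u=\nabla^\perp\Gamma*\omega$, by Section 2. Let $\mathcal A$ be the set of boundedly supported functions $\rho$ on $\mathbb H=\{x_2>0\}$ with $0\le\rho\le1$ and $\int\rho=1$. We take $\omega_0\in H^1$ odd in $x_2$, with $\omega_0|_{\mathbb H}\in\mathcal A$. By uniqueness $\omega(t)$ stays odd. The horizontal axis is then invariant, and $\rho(t)=\omega(t)|_{\mathbb H}\in\mathcal A$.

The energy $\iint\Gamma(x-y)\omega(x)\omega(y)$ is conserved, because $u\cdot\nabla(\Gamma*\omega)=0$. The impulse $I=\int x_2\rho$ is conserved, because $\nabla\Gamma$ is odd.

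**Step 1: concentration.** Let $D$ be large, and let constants be independent of $D$. With $\bar y=(y_1,-y_2)$, put
$$\mathcal K(x,y)=2\pi\big(\Gamma(x-y)-\Gamma(x-\bar y)\big)-\frac{x_2+y_2}{D}-\ln D,\qquad J(\rho)=\iint\mathcal K(x,y)\rho(x)\rho(y).$$
Then $J$ is conserved. By (16),
$$\mathcal K(x,y)=\ln\frac{\langle x-\bar y\rangle}{D\langle x-y\rangle}-\frac{x_2+y_2}D+O(1). \tag{17}$$
Since $\langle x-\bar y\rangle\le\langle x-y\rangle+2\min(x_2,y_2)$, we get
$$\mathcal K\le C-\ln\min(D,\langle x-y\rangle)-\frac{x_2}{2D},\qquad \mathcal K\le C+\ln\frac{1+2x_2}D. \tag{18}$$
Testing with a disc of area one centred at $(0,D)$ now shows that $J_*:=\sup_{\mathcal A}J=O(1)$.

Let $\rho\in\mathcal A$ satisfy $J(\rho)\ge J_*-\varepsilon$, where $\varepsilon\le1/D$. Set $H(x)=\int\mathcal K(x,y)\rho(y)\,dy$. Some $z\in\mathbb H$ has $H(z)\ge-C$. By (18), for large $D$ we have $z_2\asymp D$, and at least half of the mass of $\rho$ lies in $B(z,\sqrt D)$. Then (17) and (18) give
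$$H\ge-C\ \text{ on }B(z,1),\qquad H(x)\le C-\tfrac14\ln D-\frac{x_2}{2D}\ \text{ outside }B(z,2\sqrt D).$$

Let $\rho'$ be the part of $\rho$ outside $B(z,2\sqrt D)$. Choose $\rho''$ of the same mass with $0\le\rho''\le(1-\rho)1_{B(z,1)}$; this is possible since $\pi-1>1$. Put $\nu=\rho''-\rho'$. Then $\rho+\nu\in\mathcal A$. Also $\iint\mathcal K\nu\nu\ge0$: since $\int\nu=0$, this is a positive multiple of the energy of the odd extension of $\nu$, and $\hat\Gamma_j\ge0$. Thus, for large $D$,
$$\varepsilon\ge J(\rho+\nu)-J(\rho)\ge2\int H\nu\ge\int(1+x_2/D)\rho'.$$
So all but $\varepsilon$ of the mass lies in $B(z,2\sqrt D)$, and $I=z_2+O(\sqrt D)\asymp D$.

**Step 2: a moving frame.** Suppose $J(\rho(0))\ge J_*-\varepsilon$. Then Step 1 applies at every time, with some point $z=z(t)$.

Choose a smooth, odd, bounded function $\eta$ with $0<\eta'\le1$ and $\eta(s)=s$ for $|s|\le5\sqrt D$. Define $\zeta=\zeta(\rho)$ by $\int\eta(x_1-\zeta)\rho=0$. If $\varepsilon$ is small in terms of $D$, then $|\zeta-z_1|\le3\sqrt D$, so $\eta'(x_1-\zeta)=1$ on $B(z,2\sqrt D)$. The implicit function theorem and the bound $\|u\|_\infty\le C$ give
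$$\dot\zeta=\frac{\int\eta'(x_1-\zeta)u_1\rho}{\int\eta'(x_1-\zeta)\rho}=-\iint\partial_2\Gamma(x-\bar y)\rho(x)\rho(y)+O(\varepsilon)=\frac1{4\pi I}+O(D^{-3/2}+\varepsilon).$$
Here the term with $\partial_2\Gamma(x-y)$ vanishes by antisymmetry.

In the variables $y=(x-\zeta(t)e_1)/I$ and $\tau=t/I^2$, particles move with velocity $v=I(u-\dot\zeta e_1)$. We compare $v$ with the point-dipole field
$$v^*(y)=\frac1{2\pi}\nabla^\perp\ln\frac{|y+e_2|}{|y-e_2|}-\frac{e_1}{4\pi}.$$
The velocity generated by the odd extension of $\rho'$ has $W^{1,\infty}$ norm at most
$$C\sum_{j\in\mathbb Z}m_j(1+2^{-j})\min(1,4^j\varepsilon).$$
This tends to zero with $\varepsilon$, because $\sum_{j\ge0}m_j<\infty$. Applying (16) to the rest of the vorticity gives, uniformly in time,
$$\|v-v^*\|_{W^{1,\infty}(|y_2|\le1/2)}\le CD^{-1/2}+o(1)\qquad(\varepsilon\to0,\ D\text{ fixed}).$$

On the axis, $v_1^*=\frac1{\pi(1+y_1^2)}-\frac1{4\pi}$. So $v^*$ vanishes at $y^*=(\sqrt3,0)$, and $\nabla v^*(y^*)=\operatorname{diag}(-\kappa,\kappa)$ with $\kappa=\sqrt3/(8\pi)$. Choose $\delta\in(0,\frac14)$ small, then $D$ large, then $\varepsilon$ small. We obtain, for all time,
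$$|\nabla v-\operatorname{diag}(-\kappa,\kappa)|\le\kappa/10\ \text{ on }B(y^*,2\delta),\qquad \pm v_1(y^*\pm\delta e_1)<0. \tag{19}$$
In particular, a particle that starts on the segment $\Sigma=\{y^*+se_1:|s|\le\delta\}$ never leaves it.

**Step 3: the datum.** By shifting upward and mollifying a near-maximizer, choose $\rho^\circ\in\mathcal A\cap C_c^\infty(\mathbb H)$ with $J(\rho^\circ)>J_*-\varepsilon$. Put $x_0=(\zeta(\rho^\circ)+\sqrt3\,I(\rho^\circ),0)$. Fix a nonzero $\phi\in C_c^\infty(B(e_2,\frac12))$ with $0\le\phi\le1$, and set
$$\phi_n=n^{-1}\phi(4^n(\cdot-x_0)),\qquad \rho_0=(1-\vartheta)\rho^\circ+\sum_{n\ge n_0}\phi_n,\qquad\vartheta=\sum_{n\ge n_0}\int\phi_n.$$
For large $n_0$, the summands have disjoint supports, $\rho_0\in\mathcal A$, and $J(\rho_0)>J_*-\varepsilon$. By continuity of $\zeta$ and $I$, the particle $x_0$ starts in $\Sigma$. We also require $4^{-n_0}<\delta$.

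Let $\omega_0$ be the odd extension of $\rho_0$. It lies in $H^1$ because $\sum n^{-2}<\infty$. It lies in $\dot H^{-1}$ because it has compact support and mean zero.

**Step 4: growth.** Given $\tau=t/I^2$, take $n=n_0+\lceil\kappa\tau\rceil$. In the $y$ variables, the support of $\phi_n$ starts within distance $4^{-n}$ of the trapped particle. By (19), distances in $B(y^*,2\delta)$ grow at rate at most $1.1\kappa<\kappa\ln4$. So this support stays in $B(y^*,2\delta)$ up to time $\tau$.

Let $w$ be the difference of two trajectories starting in this support. By (19),
$$\frac d{d\tau}(w_1^2-w_2^2)\le-\kappa|w|^2\le-\kappa(w_1^2-w_2^2).$$
If $w_2(\tau)=0$, it follows that $|w(\tau)|\le e^{-\kappa\tau/2}|w(0)|$.

In the original variables, every horizontal line therefore meets the support of $\phi_n\circ\Phi_t^{-1}$ in a set of diameter at most $4^{-n}e^{-\kappa\tau/2}$. Poincaré's inequality on horizontal lines and the disjointness of the supports give
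$$\|\nabla\omega(t)\|_2\ge\|\partial_1(\phi_n\circ\Phi_t^{-1})\|_2\ge4^ne^{\kappa\tau/2}\|\phi_n\|_2=\frac{\|\phi\|_2}{n}e^{\kappa\tau/2}.$$
Since $n\le n_0+1+\kappa\tau$, the right side is at least $ce^{ct}$. ∎

## References

[BL] J. Bourgain, D. Li, *Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces*, arXiv:1307.7090.

[C] D. Chae, *On the well-posedness of the Euler equations in the Triebel–Lizorkin spaces*, Comm. Pure Appl. Math. 55 (2002).

[CJ] K. Choi, I.-J. Jeong, *Infinite growth in vorticity gradient of compactly supported planar vorticity near Lamb dipole*, arXiv:2108.01811.

[CW] D. Chae, J. Wu, *Logarithmically regularized inviscid models in borderline Sobolev spaces*, J. Math. Phys. 53 (2012).

[CZ] X. Chen, Z. Zhang, *Double exponential growth for the Euler equation on the whole plane*, arXiv:2611.11705.

[DL] H. Dong, D. Li, *Global $\dot H^1\cap\dot H^{-1}$ solutions to a logarithmically regularized 2D Euler equation*, arXiv:1210.0605.

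[DPL] R. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).

[EJ] T. Elgindi, I.-J. Jeong, *Ill-posedness for the incompressible Euler equations in critical Sobolev spaces*, arXiv:1603.07820.

[F] J. Franke, *On the spaces $F^s_{pq}$ of Triebel–Lizorkin type: pointwise multipliers and spaces on domains*, Math. Nachr. 125 (1986).

[J] B. Jawerth, *Some observations on Besov and Lizorkin–Triebel spaces*, Math. Scand. 40 (1977).

[K] H. Kwon, *Strong ill-posedness of logarithmically regularized 2D Euler equations in the borderline Sobolev space*, arXiv:1908.11043.

[KT] N. H. Katz, A. Tapay, *A model for studying double exponential growth in the two-dimensional Euler equations*, arXiv:1403.6867.

[MP] C. Marchioro, M. Pulvirenti, *Mathematical Theory of Incompressible Nonviscous Fluids*, Springer, 1994.

[R] Z. Radke, *Sharp global well-posedness for the logarithmically regularized 2D Euler equations*, arXiv:2610.18775.

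[T] B. Turkington, *On steady vortex flow in two dimensions I, II*, Comm. Partial Differential Equations 8 (1983).

[V] M. Vishik, *Hydrodynamics in Besov spaces*, Arch. Ration. Mech. Anal. 145 (1998).

[Z] A. Zlatoš, *Exponential growth of the vorticity gradient for the Euler equation on the torus*, Adv. Math. 268 (2015).
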